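\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\dirac}{\mbox{$\not\negthinspace\partial$}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Harm}{\mathcal{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Cl}{\mathbb{C}l}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rad}{rad}
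\DeclareMathOperator{\re}{Re}
\newcommand{\tad}{\widetilde{\ad}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\title{Dirac Induction for Real Reductive Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Dirac induction from compact Lie groups to arbitrary equal rank pairs $H\subset G$ of real reductive groups, allowing infinite dimensional representations of $H$. The invariant metric on $G/H$ is then indefinite in general, and the Dirac operator is no longer elliptic. For every irreducible twisted representation $E$ of $H$ whose infinitesimal character is regular for $G$, we construct nonzero harmonic spinors on $G/H$ with values in $E$. When the Langlands parameter of $E$ is regular, we show that the invariant pairing of these spinors is absolutely integrable over $G/H$, and that their quotient by its radical is the irreducible representation of $G$ with the same Langlands parameter. For sufficiently regular parameters the spinors are square integrable, with no assumption that $G/H$ be symmetric. As an application, we obtain Gross-Kostant-Ramond-Sternberg multiplets for the restriction of a discrete series representation to a noncompact subgroup.
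\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a compact connected Lie group and $H$ a connected subgroup of the same rank. A representation of $H$, twisted by the cocycle of the spin module $\Sp$ of $\g/\h$, determines a Dirac operator on $G/H$ whose equivariant index is a virtual representation of $G$. In \cite{L}, Landweber identifies this Dirac induction map with a pushforward between the twisted representation rings of two Lie supergroups. It takes an irreducible representation of $H$, up to sign, to the irreducible representation of $G$ with the same infinitesimal character, or to zero if that character is singular. For the cubic Dirac operator of \cite{Sl,K,AM}, the induced representation is the space of harmonic spinors itself (see also \cite{L0}). The adjoint map gives the multiplets of Gross, Kostant, Ramond, and Sternberg \cite{GKRS}.

When $G$ is noncompact and $H$ is a maximal compact subgroup, the same construction gives the discrete series, by the theorems of Parthasarathy \cite{P} and Atiyah and Schmid \cite{AS}. When $H$ is also noncompact, the Dirac operator is in general not elliptic and the invariant form on spinors is indefinite. Rawnsley, Schmid, and Wolf \cite{RSW}, working with differential forms on elliptic orbits, proposed to integrate the indefinite form anyway and to divide by its radical. This requires producing harmonic spinors, proving that the integral converges, and showing that it does not vanish. For \emph{finite dimensional} representations of $H$, the first step was carried out by Mehdi and Zierau \cite{MZ1,MZ2}, following the Szeg\H{o} transforms of \cite{BKZ,Ba}. The other two steps have been treated for symmetric spaces \cite{RSW,Z,BZ1,BZ2}, where polar coordinates are available and the integral can be compared with a Knapp-Stein intertwining operator. As far as we know, they have remained open for general reductive subgroups, and all three steps have been open for general infinite dimensional representations.

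In this paper we carry out the three steps for every equal rank pair of real reductive groups. A Langlands parameter is a twisted character $\chi$ of a Cartan subgroup. If this Cartan subgroup lies in $H$, then $\chi$ names both a twisted representation $J_{H}(\chi)$ of $H$ and a representation $J_{G}(\chi)$ of $G$. We show in Theorem \ref{existence} that there are nonzero harmonic spinors with values in any irreducible twisted representation whose infinitesimal character is regular for $G$. Now let $\chi$ be regular in the sense of Section \ref{standard}, which asks that its compact part avoid the walls of the imaginary roots and that the real part of its split part avoid the others. We then obtain a canonical space $\Harm(E)$ of harmonic spinors with values in $E=J_{H}(\chi)$. Our main result, Theorem \ref{main}, says that the pairing
\begin{equation}\label{eq:intro-pairing}
(\psi,\psi') \longmapsto \int_{G/H}\langle\psi,\psi'\rangle
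\end{equation}
between $\Harm(E)$ and the corresponding space for the contragredient converges absolutely, and that dividing by its radical gives the map
\begin{equation}\label{eq:intro-induction}
E=J_{H}(\chi)\longmapsto \Harm(E)/\rad\,\cong J_{G}(\chi).
\end{equation}
In other words, \emph{Dirac induction preserves Langlands parameters}. This contains the compact theorem, the construction of the discrete series, and, when $H$ is a Cartan subgroup, Langlands' construction of $J_{G}(\chi)$, all three of which we use in the proof. In Theorem \ref{decay} we show that for sufficiently regular $\chi$ the spinors are square integrable for the auxiliary positive norm. When $E$ is a sufficiently regular discrete series representation, Theorem \ref{complete} shows that harmonic spinors which are square integrable over $G$ give nothing beyond (\ref{eq:intro-induction}). We do not prove such a uniqueness statement for other $E$.

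The main point is Proposition \ref{conservation}. We start with a harmonic spinor on the quotient by a Cartan subgroup, and project it along the fibers over $G/H$ onto a discrete series representation. The growth of the non-unitary spin module is exactly offset by the difference between the Harish-Chandra functions of the two groups, so the projection exists. Although it may change the spinor, it does \emph{not} change the pairing. We prove this by a version of the supersymmetry argument of McKean and Singer \cite{MS}, familiar in the homogeneous setting from \cite{AS,CM}, which uses ellipticity only along the fibers. For square integrability, we replace polar coordinates by the convexity of Busemann functions.

We begin in Section \ref{spinors} with twisted spinors and induction in stages. We recall the discrete series in Section \ref{discrete} and study the projection along the fibers in Section \ref{fibers}. Section \ref{standard} realizes the standard modules as spinors, and Section \ref{convexity} proves the convexity estimate. The last two sections contain the main theorems and their application to multiplets.

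\section{Twisted spinors}
\label{spinors}

\subsection{Reductive pairs}
Let $\mathbf{H}\subset\mathbf{G}$ be connected reductive algebraic groups over $\R$ with the same absolute rank. Let $G$ be an open subgroup of $\mathbf{G}(\R)$, and let $H=G\cap\mathbf{H}(\R)$. Every Cartan subgroup of $H$ is then a Cartan subgroup of $G$. Choose a Cartan involution $\theta$ of $G$ preserving $H$ (see \cite{M}), with maximal compact subgroup $K$ and Cartan decomposition $\g=\fk\oplus\fp$, and write $K_{H}=K\cap H$. Fix an invariant, $\theta$-invariant symmetric bilinear form $B$ on $\g$ which is negative on $\fk$ and positive on $\fp$, and put $|k\exp Y|=|Y|$ for $k\in K$ and $Y\in\fp$. We will also apply our constructions to Levi factors and finite covers of these groups, all of which lie in Harish-Chandra's class \cite{HC}. Invariant measures are normalized so that integrals can be computed in stages.

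The orthogonal complement $\fq$ of $\h$ in $\g$ is even dimensional. Let $\Cl(\fq)$ be its complex Clifford algebra, with relations $XY+YX=B(X,Y)$, and let $\Sp_{\fq}$ be an irreducible supermodule, with grading operator $\epsilon$. If $\{X_{a}\}$ and $\{X^{a}\}$ are dual bases of $\fq$, then $\h$ acts on $\Sp_{\fq}$ by
$$\tad\,Z=\frac{1}{2}\sum_{a}[Z,X_{a}]\,X^{a}.$$
The double cover $\widetilde{H}$ pulled back from $\Spin(\fq_{\C})\to\SO(\fq_{\C})$ acts on $\Sp_{\fq}$ with this differential.

\begin{definition}
A \emph{twisted representation} of $H$, relative to $G$, is a smooth Fr\'echet representation $E$ of $\widetilde{H}$ in which the nontrivial element of the kernel of $\widetilde{H}\to H$ acts by $-1$.\footnote{For compact groups this is the twisting $\tau_{H}-i^{*}\tau_{G}$ of \cite{L}. For Levi factors we allow the action on the spin module to be altered by locally constant roots of unity, which only relabels the twisted representations. We omit the covers from the notation, and we take irreducible representations in their Casselman-Wallach globalizations.} The space $\Gamma(G/H,E)$ of \emph{spinors with values in $E$} consists of the smooth maps $\psi:G\to\Sp_{\fq}\otimes E$ satisfying $\psi(gh)=h^{-1}\psi(g)$.
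\end{definition}

We give $\Sp_{\fq}$ a positive inner product for which $\fq\cap\fp$ acts by self-adjoint operators and $\fq\cap\fk$ by skew-adjoint ones. Then $K_{H}$ acts unitarily, while $\tad\,Z$ is self-adjoint for $Z\in\h\cap\fp$.

\subsection{The cubic Dirac operator}
Kostant's operator \cite{K} is the $H$-invariant element
\begin{equation}\label{eq:cubic}
D^{G/H}=\sum_{a}X_{a}\otimes X^{a}-\frac{1}{6}\sum_{a,b,c}B\bigl([X_{a},X_{b}],X_{c}\bigr)\otimes X^{a}X^{b}X^{c}
\end{equation}
of $U(\g)\otimes\Cl(\fq)$. It acts on $\Gamma(G/H,E)$, with $U(\g)$ differentiating on the right, and we call a spinor \emph{harmonic} if it lies in the kernel.

We use primes for dual objects. The dual space $\Sp_{\fq}'$ is a Clifford supermodule, with each $X\in\fq$ acting by its transpose, and its spin action is the contragredient one. If $E'$ is a twisted representation with an invariant pairing against $E$, then a \emph{dual spinor} $\psi'$ takes values in $\Sp_{\fq}'\otimes E'$, and $\langle\psi,\psi'\rangle$ is a function on $G/H$. Transposition reverses the order of the cubic term, so the formal transpose of the Dirac operator on spinors is minus the Dirac operator on dual spinors.

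\subsection{Induction in stages}
Let $C\subset H$ be a $\theta$-stable Cartan subgroup, and write $\h=\fc\oplus\fr$ orthogonally. For the spin module of $G/C$ we take $\Sp_{\fq}\otimes\Sp_{\fr}$, with $Z\in\fr$ acting as $\epsilon\otimes Z$. Let $\chi$ be a twisted character of $C$ relative to $G$. Since twistings add, the space $\Gamma(H/C,\chi)$ of $C$-equivariant smooth maps $\widetilde{H}\to\Sp_{\fr}\otimes\chi$ is a twisted representation of $H$. Given $u\in\Gamma(G/C,\chi)$, we define its \emph{restriction to the fiber} at $g\in G$ by
\begin{equation}\label{eq:fiber}
u_{g}(h):=h\cdot u(gh),
\end{equation}
where $h$ acts on the factor $\Sp_{\fq}$. The following lemma is well known (see \cite{HPR,MZ2}). The untwisting (\ref{eq:fiber}) is the global form of the Thom isomorphism of \cite[\S 6]{L}.

\begin{lemma}\label{stages}
The map $u\mapsto(g\mapsto u_{g})$ is an isomorphism
$$\Gamma(G/C,\chi)\xrightarrow{\cong}\Gamma\bigl(G/H,\Gamma(H/C,\chi)\bigr),$$
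under which $D^{G/C}=D^{G/H}+\epsilon\otimes D^{H/C}$. If $F$ is a continuous $H$-equivariant operator on $\Gamma(H/C,\chi)$, then $1\otimes F$ commutes with $D^{G/H}$, and $\epsilon\otimes F$ anti-commutes with it.
\end{lemma}

\begin{proof}
The inverse is evaluation at $h=1$. Expand (\ref{eq:cubic}) for $G/C$ using the basis $\{X_{a}\}$ of $\fq$ and a basis $\{Z_{i}\}$ of $\fr$. The cubic terms with exactly one index in $\fq$ vanish, and those with two add up to $\sum_{i}(\tad\,Z_{i})Z^{i}$. Therefore $D^{G/C}-D^{G/H}$ is obtained from $D^{H/C}$ by replacing each derivative $Z_{i}$ with $Z_{i}+\tad\,Z_{i}$, which is the derivative of (\ref{eq:fiber}) in $h$. Since $D^{G/H}$ is $H$-invariant, it acts on (\ref{eq:fiber}) through the variable $g$ and the factor $\Sp_{\fq}$ alone. As it is odd, the last statement follows.
\end{proof}

We say that an even operator $F$ acts \emph{along the fibers} as $1\otimes F$, and an odd one as $\epsilon\otimes F$, and we denote the result again by $F$.

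\section{The discrete series}
\label{discrete}

Let $M$ be a group with a compact Cartan subgroup $T\subset K_{M}$, and let $\chi$ be a twisted character of $T$ with differential $\lambda$. Applying Lemma \ref{stages} to the identity components of $T\subset K_{M}\subset M$, we can write
$$D^{M/T}=D_{\fp}+D_{\fk},$$
where $D_{\fp}=D^{M/K_{M}}$ is formally skew-adjoint, $D_{\fk}=D^{K_{M}/T}$ is formally self-adjoint, and the two anti-commute. The operator
\begin{equation}\label{eq:elliptic}
\dirac_{M}:=D_{\fk}+iD_{\fp},\qquad \dirac_{M}^{2}=D_{\fk}^{2}-D_{\fp}^{2},
\end{equation}
is of Dirac type for an invariant Riemannian metric on $M/T$. It is therefore essentially self-adjoint, with finite propagation speed \cite{Ch}. On its domain we have $\|\dirac_{M}u\|^{2}=\|D_{\fk}u\|^{2}+\|D_{\fp}u\|^{2}$. Let $\sigma_{M}(\chi)$ be its $L^{2}$-kernel, which is the common kernel of $D_{\fk}$ and $D_{\fp}$, and let $\Pi_{M}$ be the orthogonal projection onto it. The transpose of $\dirac_{M}$ is minus the same operator on dual spinors. So, the transpose of $\Pi_{M}$ is the corresponding projection for dual spinors, whose image $\sigma_{M}'(\chi^{-1})$ is dual to $\sigma_{M}(\chi)$.

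\begin{theorem}[Parthasarathy, Atiyah-Schmid]\label{PAS}
If $\lambda$ is singular, then $\sigma_{M}(\chi)=0$. Otherwise $\sigma_{M}(\chi)$ is an irreducible discrete series representation with Harish-Chandra parameter $\lambda$. Every discrete series representation occurs in this way, for a character which is unique up to the Weyl group $W(M,T)$.
\end{theorem}

For connected $M$, this is the theorem of \cite{P,AS} applied to the $K_{M}$-module $\mathrm{Ker}\,D^{K_{M}/T}$, which is computed in \cite{Sl,K,L0}. In general $\sigma_{M}(\chi)$ is induced from the subgroup $M^{0}T$, in agreement with Harish-Chandra's description of the discrete series in \cite{HC}. See also \cite{Wo}.

We need the standard estimates from \cite{HC,W}. If $Z\in\fm\cap\fp$ preserves a subspace $V\subset\fm$, let $\rho_{V}(Z)$ be half the sum of the positive eigenvalues of $\ad Z$ on $V$. Harish-Chandra's function $\Xi_{M}$ is $K_{M}$-bi-invariant, and for some $d$ it satisfies
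\begin{gather}
\label{eq:xi}
e^{-\rho_{\fm}(Z)}\leq\Xi_{M}(\exp Z)\lesssim e^{-\rho_{\fm}(Z)}(1+|Z|)^{d},\\
\label{eq:doubling}
\int_{K_{M}}\Xi_{M}(xky)\,dk=\Xi_{M}(x)\,\Xi_{M}(y).
\end{gather}
The function $\Xi_{M}(m)(1+|m|)^{-j}$ is square integrable for large $j$. A spinor on $M/T$ is \emph{Schwartz} if all of its two-sided derivatives are bounded by multiples of this function for every $j$. The Schwartz space is stable under convolution by compactly supported distributions. If $v$ and $v'$ are Schwartz, then
\begin{equation}\label{eq:convolution}
\int_{M}|v(xmy)|\,|v'(m)|\,dm\lesssim\Xi_{M}(x)\,\Xi_{M}(y)\,\frac{(1+|x|)^{j}}{(1+|y|)^{j}}
\end{equation}
for each $j\geq0$. To see this, use $1+|y|\leq(1+|x|)(1+|m|)(1+|xmy|)$, and average $m$ over $K_{M}$ on both sides using (\ref{eq:doubling}).

The $K_{M}$-finite matrix coefficients of the discrete series are Schwartz \cite{HC}. By the theorem of Trombi and Varadarajan \cite{TV}, for each $R$ there is a $\delta$ such that they also satisfy
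\begin{equation}\label{eq:TV}
|v(m)|\lesssim e^{-R|m|}\qquad\text{if $|\langle\lambda,\alpha\rangle|\geq\delta$ for all roots $\alpha$.}
\end{equation}
The elements of $\sigma_{M}(\chi)$ are right $K_{M}$-finite, since $D^{K_{M}/T}$ has a finite dimensional kernel. So, both bounds apply to the $K_{M}$-finite vectors of $\sigma_{M}(\chi)$ and to the reproducing kernel $\phi_{M}$ defined by
$$(\Pi_{M}u)(x)=\int_{M}\phi_{M}(m)\,u(xm)\,dm.$$
By the Casselman-Wallach theorem \cite[Ch.~11]{W}, the space of smooth vectors is a quotient of a space of rapidly decreasing functions acting on finitely many $K_{M}$-finite vectors. Both bounds therefore hold for smooth vectors $v$, with constants given by continuous seminorms of $v$.

\section{Projection along the fibers}
\label{fibers}

We now consider an intermediate $\theta$-stable reductive subgroup $T\subset L\subset M$, and write $\fm=\fl\oplus\fs$ orthogonally. Let $\|\ell\|$ denote the operator norm of $\ell\in L$ on $\Sp_{\fs}$.

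\begin{lemma}\label{offset}
For $\ell\in L$, we have $\|\ell\|\,\Xi_{M}(\ell)\lesssim\Xi_{L}(\ell)(1+|\ell|)^{d}$.
\end{lemma}

\begin{proof}
We may take $\ell=\exp Z$ with $Z\in\fl\cap\fp$. If $\mu_{1},\ldots,\mu_{r}$ are the positive eigenvalues of $\ad Z$ on $\fs$, then the self-adjoint operator $\tad\,Z$ has the eigenvalues $\frac{1}{2}(\pm\mu_{1}\pm\cdots\pm\mu_{r})$. Thus $\|\ell\|=e^{\rho_{\fs}(Z)}$. Since $\rho_{\fm}=\rho_{\fl}+\rho_{\fs}$, the result follows from (\ref{eq:xi}) for $M$ and for $L$.
\end{proof}

Let $v$ be a Schwartz spinor on $M/T$. By the lemma, its restrictions $v_{m}$ to the fibers are square integrable over $L$, along with all of their right derivatives. They depend continuously on $v$, and hence smoothly on $m$. We can therefore apply $\Pi_{L}$ along the fibers, obtaining the smooth spinor
\begin{equation}\label{eq:projection}
(\Pi_{L}v)(m)=\int_{L}\phi_{L}(\ell)\;\ell\cdot v(m\ell)\,d\ell.
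\end{equation}
Because $\Sp_{\fs}$ is not unitary, this is not in general an orthogonal projection of $L^{2}(M/T)$, and we do not claim that $\Pi_{L}v$ is square integrable. To compare it with $v$, we approximate it by operators of finite propagation.

Let $\varphi$ be an even Schwartz function on $\R$ with $\varphi(0)=1$ and compactly supported Fourier transform, and put $\eta(x)=(1-\varphi(x))/x^{2}$. The Fourier transform of $\eta$ is continuous and compactly supported. So, $\varphi(\dirac_{L})$ and $\eta(\dirac_{L})$ are convolutions by compactly supported distributions on $L$. They act on all smooth spinors, and along the fibers they preserve the Schwartz space of $M/T$. Write $D^{L/T}=D_{\fp}+D_{\fk}$ as in Section \ref{discrete}, now for the group $L$, and let $Q=D_{\fk}-D_{\fp}$ be its formal adjoint.

\begin{lemma}\label{homotopy}
Every harmonic spinor $v$ on $M/T$ satisfies
$$v-\varphi(\dirac_{L})\,v=\frac{1}{2}\,D^{M/T}\,Q\,\eta(\dirac_{L})\,v.$$
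\end{lemma}

\begin{proof}
By Lemma \ref{stages}, the operator $Q$ anti-commutes with $D^{M/L}$. Using (\ref{eq:elliptic}), we obtain
$$D^{M/T}Q+QD^{M/T}=D^{L/T}Q+QD^{L/T}=2\,\dirac_{L}^{2}.$$
The operator $\eta(\dirac_{L})$ commutes with $D^{M/L}$, again by Lemma \ref{stages}. It also commutes with $D^{L/T}$, since it is an integral of the operators $\cos(t\dirac_{L})$ solving the wave equation for $\dirac_{L}^{2}$, and $\dirac_{L}^{2}$ commutes with $D_{\fk}$ and $D_{\fp}$. Thus $w=\eta(\dirac_{L})v$ is harmonic, and we have $D^{M/T}Qw=2\,\dirac_{L}^{2}w=2\,(v-\varphi(\dirac_{L})v)$.
\end{proof}

\begin{proposition}\label{conservation}
Let $v$ be a harmonic Schwartz spinor on $M/T$, and let $v'$ be a harmonic Schwartz dual spinor.
\begin{enumerate}
\item The spinor $\Pi_{L}v$ is annihilated by both $D^{M/L}$ and $D^{L/T}$.
\item We have $\int_{M}|(\Pi_{L}v)(xm)|\,|v'(m)|\,dm\lesssim\Xi_{M}(x)$ for $x\in M$, uniformly for $v$ and $v'$ in bounded sets.
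\item The projection preserves the pairing:
$$\int_{M/T}\langle\Pi_{L}v,v'\rangle=\int_{M/T}\langle v,v'\rangle.$$
\end{enumerate}
\end{proposition}

\begin{proof}
Both $D^{L/T}$ and its adjoint $Q$ annihilate $\sigma_{L}(\chi)$. So, $D^{L/T}\Pi_{L}=0$, and also $\Pi_{L}D^{L/T}=0$ on spinors with square integrable derivatives. It follows that
$$D^{M/L}\,\Pi_{L}v=\Pi_{L}\,D^{M/L}v=-\Pi_{L}\,D^{L/T}v=0,$$
which proves (1). By (\ref{eq:projection}) and (\ref{eq:convolution}) with $j=0$, the integral in (2) is at most a constant times
$$\Xi_{M}(x)\int_{L}|\phi_{L}(\ell)|\,\|\ell\|\,\Xi_{M}(\ell)\,d\ell.$$
The last integral converges by Lemma \ref{offset}, since $\phi_{L}$ is Schwartz.

For (3), we first note that $Q\,\eta(\dirac_{L})v$ is Schwartz. We may therefore pair Lemma \ref{homotopy} with $v'$ and integrate by parts. Doing so for the function $x\mapsto\varphi(tx)$, we obtain
\begin{equation}\label{eq:constant}
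\int_{M/T}\langle\varphi(t\dirac_{L})v,v'\rangle=\int_{M/T}\langle v,v'\rangle\qquad\text{for all $t>0$.}
\end{equation}
To pass to the limit, we transfer the problem to $L/T$. Let $V$ be the fiber of the spinor bundle on $L/T$, and define
$$\Phi(\ell):=\int_{M}\bigl\langle\,\ell\cdot v(m\ell),\,v'(m)\,\bigr\rangle_{\fs}\,dm\ \in\ V\otimes V',$$
where we contract only $\Sp_{\fs}$ with $\Sp_{\fs}'$. This is a spinor on $L/T$ with an auxiliary finite dimensional factor $V'$. By Lemma \ref{offset} and (\ref{eq:convolution}) with $x=1$, it is square integrable along with all of its right derivatives, so it lies in the domain of every power of $\dirac_{L}$. If $F$ is either $\varphi(t\dirac_{L})$ or $\Pi_{L}$, then $F$ has a Schwartz kernel, and Fubini's theorem gives
\begin{equation}\label{eq:trace}
\int_{M/T}\langle Fv,v'\rangle=\tr\,(F\Phi)(1),
\end{equation}
where $\tr$ contracts $V$ with $V'$. By the spectral theorem, $\varphi(t\dirac_{L})\Phi$ converges to $\Pi_{L}\Phi$ as $t\to\infty$ in the graph norm of every power of $\dirac_{L}$. Since $\dirac_{L}$ is elliptic, it converges pointwise. Now (3) follows from (\ref{eq:constant}) and (\ref{eq:trace}).
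\end{proof}

\section{Standard modules}
\label{standard}

Let $C=TA$ be a $\theta$-stable Cartan subgroup of $G$, with $T=C\cap K$ and $A=\exp(\fc\cap\fp)$. Write the centralizer of $A$ as $MA$, so that $T$ is a compact Cartan subgroup of $M$. The roots of $M$ are the \emph{imaginary} roots.

\begin{definition}
A \emph{parameter} is a twisted character $\chi$ of $C$, with differential $\lambda+\nu\in i\ft^{*}\oplus\fa_{\C}^{*}$, such that $\langle\lambda,\alpha\rangle\neq0$ for all imaginary roots $\alpha$. It is \emph{regular} if in addition $\re\langle\nu,\alpha\rangle\neq0$ for all other roots, and it is \emph{$\delta$-regular} if all of these numbers have absolute value at least $\delta$.
\end{definition}

Choose a parabolic subgroup $P=MAN$, with opposite $MA\bar{N}$, and let $\rho\in\fa^{*}$ be half the sum of the roots in $\fn$. When $\chi$ is regular, we always take the one for which $\re\nu$ is dominant. Let $\Sp^{\fn}$ be the subspace of the spin module of $G/C$ annihilated by Clifford multiplication by $\fn$. It is the highest weight space for $A$, with weight $\rho$, and it is a spin module for $M/T$. We use it to define the discrete series representation $\sigma=\sigma_{M}(\chi)$.

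We call a spinor on $G/C$ \emph{polarized} if it is right $N$-invariant and takes values in $\Sp^{\fn}\otimes\chi$. Such a spinor satisfies $f(gan)=a^{-\nu-\rho}f(g)$.

\begin{lemma}\label{polarized}
A polarized spinor $f$ is harmonic if the spinor $m\mapsto f(gm)$ on $M/T$ is harmonic for every $g\in G$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{stages} to $C\subset MA\subset G$. The vectors annihilated by $\fn$ in the spin module of $\fn\oplus\bar{\fn}$ form a line, on which $Z\in\fm$ acts by $\frac{1}{2}\tr(\ad Z|_{\fn})=0$. So, the operator along the fibers annihilates $f$. Each first order term of $D^{G/MA}$ either differentiates along $\fn$ or multiplies by $\fn$, and so it also annihilates $f$. The cubic term is $A$-invariant, so it preserves this line, and since it is odd it acts there by zero.
\end{proof}

\begin{definition}
The \emph{standard module} $I_{G}(\chi)$ is the smooth representation obtained from $\sigma\otimes e^{\nu}$ by normalized induction from $P$. Evaluating the elements of $\sigma$ at the identity of $M$, we regard it as a space of polarized spinors $f$ on $G/C$, for which each $f(g\,\cdot)$ is a smooth vector of $\sigma$.
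\end{definition}

These spinors are harmonic by Lemma \ref{polarized}. (They are a variant of the partially harmonic spinors of Wolf \cite{Wo}.) We define the space $I_{G}'(\chi^{-1})$ of dual spinors in the same way, using $\bar{N}$ in place of $N$. Write $g=\kappa(g)\,m(g)\,a(g)\,n(g)$ according to the decomposition $G=K\exp(\fm\cap\fp)AN$. We use the following results from \cite{La} (see also \cite[Ch.~5 and 10]{W}).

\begin{theorem}[Langlands]\label{langlands}
Every irreducible representation of $G$ is a quotient of a representation induced from some $\sigma\otimes e^{\nu}$, with $\sigma$ in the discrete series. If $\chi$ is regular, then
\begin{equation}\label{eq:langlands}
\int_{\bar{N}}a(\bar{n})^{-\re\nu-\rho}\;\Xi_{M}\bigl(m(\bar{n})\bigr)\,d\bar{n}<\infty,
\end{equation}
and the quotient $J_{G}(\chi)$ of $I_{G}(\chi)$ by the kernel of the Knapp-Stein operator $f\mapsto\int_{\bar{N}}f(\,\cdot\,\bar{n})\,d\bar{n}$ is nonzero and irreducible. Two regular parameters give isomorphic quotients if and only if they are conjugate under $K$.
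\end{theorem}

Let $\chi$ be regular. Suppose that $f$ is a polarized spinor, and that $f'$ is a dual spinor polarized with respect to $\bar{N}$. The integration formula for $G=K\bar{N}MA$ gives
\begin{equation}\label{eq:unfold}
\int_{G/C}\langle f,f'\rangle=\int_{K}\int_{\bar{N}}a(\bar{n})^{-\nu-\rho}\int_{M}\bigl\langle f\bigl(k\kappa(\bar{n})\,m(\bar{n})\,m\bigr),f'(km)\bigr\rangle\,dm\,d\bar{n}\,dk,
\end{equation}
and likewise for the integral of the absolute value. For $f\in I_{G}(\chi)$ and $f'\in I'_{G}(\chi^{-1})$, the spinors $f(k\,\cdot)$ and $f'(k\,\cdot)$ range over bounded sets of Schwartz spinors. So, (\ref{eq:unfold}) converges absolutely by (\ref{eq:convolution}) and (\ref{eq:langlands}). Its value is the natural pairing over $K$ of $f'$ with the Knapp-Stein transform of $f$. Consequently,
\begin{equation}\label{eq:cartan-case}
J_{G}(\chi)=I_{G}(\chi)/\rad,
\end{equation}
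where $\rad$ is the radical of the pairing (\ref{eq:unfold}). The corresponding quotient of $I'_{G}(\chi^{-1})$ is the contragredient of $J_{G}(\chi)$.

If $C\subset H$, then all of this applies as well to $\widetilde{H}$, with the parabolic subgroup $P\cap H$. A parameter for $G$ thus gives a twisted standard module $I_{H}(\chi)$, and a regular one gives an irreducible twisted representation $J_{H}(\chi)$. Any system of positive roots for $\fa$ in $\h$ extends to one in $\g$. So, every irreducible twisted representation of $H$ whose infinitesimal character is regular for $G$ is a quotient of some $I_{H}(\chi)$. From now on we assume that $C\subset H$, and we put $L=M\cap H$.

\section{A convexity estimate}
\label{convexity}

The result of this section is needed only for square integrability. Let $W\in\fp$, and choose an Iwasawa decomposition $G=KA_{0}N_{0}$ for which $W\in\fa_{0}$ is dominant. The corresponding Busemann function is $\beta_{W}(kan)=B(W,\log a)$. For $Y\in\fp$, let $Y_{\alpha}$ be its component in $\g_{\alpha}+\g_{-\alpha}$. Differentiating the Iwasawa decomposition, we find that
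\begin{equation}\label{eq:hessian}
\begin{split}
\frac{d}{dt}\Bigr|_{t=0}\beta_{W}\bigl(\exp(tY)\,kan\bigr)&=B(Y,\Ad_{k}W),\\
\frac{d^{2}}{dt^{2}}\Bigr|_{t=0}\beta_{W}\bigl(\exp(tY)\,kan\bigr)&=\sum_{\alpha>0}\alpha(W)\,\bigl|(\Ad_{k}^{-1}Y)_{\alpha}\bigr|^{2}.
\end{split}
\end{equation}
In particular, $t\mapsto\beta_{W}(\exp(tY)g)$ is convex, and $\beta_{W}(g)\leq|W|\,|g|$.

Fix $W_{0}\in\fa$ so that $\ad(W_{0}+U)$ has positive eigenvalues on $\fn$ for all $U\in\fm\cap\fp$ with $|U|\leq1$, and define
$$\beta(g):=B\bigl(W_{0},\log a(g)\bigr)+|m(g)|.$$

\begin{lemma}\label{growth}
There is a constant $c>0$ such that for all $Y\in\fq\cap\fp$ and $Z\in\fl\cap\fp$, the element $g=\exp Y\exp Z$ satisfies
$$3\,\beta(g)\geq c\,|Y|+|Z|-c.$$
Furthermore, $B(W,\log a(g))\geq0$ for every dominant $W\in\fa$.
\end{lemma}

\begin{proof}
For dominant $W\in\fa$, we have $B(W,\log a(g))=\beta_{W}(\exp Y)$. The convex function $\beta_{W}(\exp tY)$ vanishes at $t=0$, and so does its derivative $B(Y,W)$, since $W\in\h$. This proves the last statement.

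For $U$ as above, choose an Iwasawa decomposition of $M$ making $U$ dominant, and combine it with $AN$. We obtain
$$\beta_{W_{0}+U}(g)=B\bigl(W_{0},\log a(g)\bigr)+\beta^{M}_{U}\bigl(m(g)\bigr),$$
where $\beta_{U}^{M}$ is the Busemann function for $M$. Since the maximum of $\beta^{M}_{U}(m)$ over $|U|\leq1$ is $|m|$, we have $\beta=\max_{U}\beta_{W_{0}+U}$, and so $\beta$ is also convex. If $Z\neq0$, take $U=Z/|Z|$. The function $\beta_{W_{0}+U}(\exp tY\exp Z)$ has value $|Z|$ and derivative $B(Y,W_{0}+U)=0$ at $t=0$. Thus
\begin{equation}\label{eq:first-bound}
\beta(g)\geq|Z|,
\end{equation}
which also holds for $Z=0$.

Next we claim that $\beta(\exp Y)>0$ for $Y\neq0$. Otherwise $\beta_{W_{0}}(\exp tY)$ vanishes for $0\leq t\leq1$, and (\ref{eq:hessian}) shows that $Y$ commutes with $W_{0}$. Since $Y$ is orthogonal to $\fa$, it then lies in $\fm$, and $\beta(\exp Y)=|Y|>0$, a contradiction. Let $c>0$ be a lower bound for $\beta(\exp Y)$ on the unit sphere of $\fq\cap\fp$. By convexity we have $\beta(\exp Y)\geq c|Y|-c$, and the triangle inequality in $M$ gives $\beta(g)\geq c|Y|-c-|Z|$. Adding twice (\ref{eq:first-bound}) completes the proof.
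\end{proof}

\section{Dirac induction}
\label{induction}

\subsection{Harmonic spinors}
Let $\chi$ be a parameter. We have $\Sp^{\fn}=\Sp_{\fq}^{\fn}\otimes\Sp_{\fr}^{\fn}$, where the two factors are the subspaces annihilated by $\fn\cap\fq$ and $\fn\cap\h$. They are spin modules for $M/L$ and $L/T$ respectively. For $f\in I_{G}(\chi)$, we can therefore apply (\ref{eq:projection}) to each Schwartz spinor $f(g\,\cdot)$ on $M/T$, defining
$$\tilde{f}(g):=\int_{L}\phi_{L}(\ell)\;\ell\cdot f(g\ell)\,d\ell.$$
Since $L$ normalizes $N$ and centralizes $A$, this is again a polarized spinor on $G/C$. It is harmonic by Proposition \ref{conservation}(1) and Lemma \ref{polarized}.

Consider its restrictions $\tilde{f}_{g}$ to the fibers over $G/H$. The group $N\cap H$ acts trivially on $\Sp_{\fq}^{\fn}$, as this is the highest weight space for $A$ in $\Sp_{\fq}$. So, the components of $\tilde{f}_{g}$ with respect to a basis of $\Sp_{\fq}$ are polarized spinors on $H/C$, and by construction they lie in $\sigma_{L}(\chi)$ along each coset of $L$. Give $I_{H}(\chi)$ its usual pre-Hilbert norm, the $L^{2}$-norm over $K_{H}\times L$. Since $\Pi_{L}$ is an orthogonal projection on $L/T$, we have
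\begin{equation}\label{eq:norm}
\|\tilde{f}_{g}\|^{2}\leq\int_{K_{H}}\int_{L}\|\ell\|^{2}\,|f(gk\ell)|^{2}\,d\ell\,dk.
\end{equation}
By Lemma \ref{offset}, the map $b:f\mapsto\tilde{f}_{1}$ is continuous into the Hilbert space completion of $\Sp_{\fq}\otimes I_{H}(\chi)$. Being $H$-equivariant, it is also continuous into the space of smooth vectors, which is $\Sp_{\fq}\otimes I_{H}(\chi)$. We note that $\tilde{f}_{g}=b(g^{-1}f)$.

\begin{definition}
If $E$ is a quotient of $I_{H}(\chi)$, let $\psi_{f}(g)$ be the image of $\tilde{f}_{g}$ in $\Sp_{\fq}\otimes E$, and put
$$\Harm(E):=\{\psi_{f}:f\in I_{G}(\chi)\}\subset\Gamma(G/H,E).$$
\end{definition}

\begin{theorem}\label{existence}
Let $E$ be an irreducible twisted representation of $H$ whose infinitesimal character is regular for $G$, or more generally any nonzero quotient of some $I_{H}(\chi)$. Then $f\mapsto\psi_{f}$ is a nonzero continuous $G$-equivariant map from $I_{G}(\chi)$ to the harmonic spinors on $G/H$ with values in $E$.
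\end{theorem}

\begin{proof}
Both $D^{G/C}$ and $D^{H/C}$ annihilate $\tilde{f}$, so $D^{G/H}\psi_{f}=0$ by Lemma \ref{stages}. It remains to show that the map is nonzero.

A nonzero $K_{H}$-finite functional on $E$ is given on $I_{H}(\chi)$ by integration over $K_{H}$ against a continuous equivariant function $\xi$ with values in $\sigma_{L}'(\chi^{-1})$. After a translation we may assume that $\xi(1)\neq0$. By Proposition \ref{conservation}(3), we have $\Pi_{L}v\neq0$ for each nonzero smooth vector $v\in\sigma$. Translating by $M$, we see that the $L$-equivariant map
$$v\longmapsto(\Pi_{L}v)_{1}\in\Sp_{\fq}^{\fn}\otimes\sigma_{L}(\chi)$$
is nonzero. Since $\sigma_{L}(\chi)$ is irreducible, the components of its values span a dense subspace. So, we can choose $f\in I_{G}(\chi)$ and $s'\in\Sp_{\fq}'$ for which the continuous function
$$k\longmapsto\bigl\langle\,b(f)(k\,\cdot),\,s'\otimes\xi(k)\,\bigr\rangle$$
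on $K_{H}/(K_{H}\cap L)$ does not vanish at the base point. This compact manifold embeds in $G/P$, and $b(\zeta f)=\zeta\,b(f)$ for $\zeta\in C^{\infty}(G/P)$. If $\zeta$ is a nonnegative bump function concentrated near the base point, then our functional does not vanish on the $s'$-component of $b(\zeta f)$. Thus $\psi_{\zeta f}(1)\neq0$.
\end{proof}

\subsection{The invariant pairing}
Now let $\chi$ be regular and $E=J_{H}(\chi)$. The parameter is determined by $E$ up to conjugation by $K_{H}$, and such a conjugation transports the whole construction. So, the space $\Harm(E)$ depends only on $E$. Starting from $f'\in I_{G}'(\chi^{-1})$, we likewise obtain a space $\Harm'(E')$ of harmonic dual spinors $\psi_{f'}$ with values in the contragredient $E'$.

\begin{theorem}\label{main}
Let $\chi$ be a regular parameter for $G$ on a Cartan subgroup of $H$, and let $E=J_{H}(\chi)$. For all $f\in I_{G}(\chi)$ and $f'\in I'_{G}(\chi^{-1})$, the function $\langle\psi_{f},\psi_{f'}\rangle$ is absolutely integrable over $G/H$, and
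\begin{equation}\label{eq:main}
\int_{G/H}\langle\psi_{f},\psi_{f'}\rangle=\int_{G/C}\langle f,f'\rangle.
\end{equation}
The quotient of $\Harm(E)$ by the radical of its pairing with $\Harm'(E')$ is the irreducible representation
$$\Harm\bigl(J_{H}(\chi)\bigr)/\rad\;\cong\;J_{G}(\chi).$$
\end{theorem}

\begin{proof}
We first apply (\ref{eq:unfold}) to the polarized spinors $\tilde{f}$ and $f'$. By Proposition \ref{conservation}(2), the inner integral of the absolute value is bounded by a multiple of $\Xi_{M}(m(\bar{n}))$. It follows from (\ref{eq:langlands}) that
\begin{equation}\label{eq:absolute}
\int_{G/C}\bigl|\langle\tilde{f},f'\rangle\bigr|<\infty.
\end{equation}
We now compute $\int_{G/C}\langle\tilde{f},f'\rangle$ in two ways. Integrating first over the fibers $M/T$ of the map $G/C\to G/MA$, and applying Proposition \ref{conservation}(3) on each fiber, we obtain the right side of (\ref{eq:main}).

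On the other hand, by (\ref{eq:cartan-case}) for $H$, the pairing of $E$ with $E'$ is given by integration over $H/C$. The actions of $h$ on $\Sp_{\fq}$ and $\Sp_{\fq}'$ in (\ref{eq:fiber}) cancel, and so
$$\bigl\langle\psi_{f}(g),\psi_{f'}(g)\bigr\rangle=\int_{H/LA}\int_{L/T}\bigl\langle\tilde{f}(gh\ell),\tilde{f}'(gh\ell)\bigr\rangle\,d\ell\,dh.$$
After restricting to the fiber as in (\ref{eq:fiber}), the inner integral pairs the projections of two square integrable spinors on $L/T$. These two projections are transposes of each other, so we may omit the second one and replace $\tilde{f}'$ by $f'$. By (\ref{eq:absolute}) and Fubini's theorem, $\langle\psi_{f},\psi_{f'}\rangle$ is integrable over $G/H$, with integral $\int_{G/C}\langle\tilde{f},f'\rangle$. This proves (\ref{eq:main}).

It follows from (\ref{eq:main}) that $\psi_{f}$ lies in the radical if and only if $f$ does. The last statement is therefore a consequence of (\ref{eq:cartan-case}).
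\end{proof}

If $G$ is compact, then the radical vanishes and the theorem reduces to the one recalled in \cite[\S 9]{L}. The sign appearing there is recorded by the gradings, since $J_{H}(\chi)$ and $J_{G}(\chi)$ are spaces of spinors and the map $f\mapsto\psi_{f}$ is even. We also see that Dirac induction can be performed in stages, and that $J_{G}(\chi)$ is Dirac induced from every $H$ containing the Cartan subgroup of $\chi$.

\begin{example}
The condition on $\re\nu$ cannot be dropped. Let $G=\SL(2,\R)$, let $H=C$ be the diagonal subgroup, and take $f$ and $f'$ to be $K$-invariant. Identifying $\rho$ with $1$, the integral (\ref{eq:main}) is a multiple of $\int_{\R}(1+x^{2})^{-(1+\nu)/2}\,dx$, which converges absolutely only for $\re\nu>0$.
\end{example}

\begin{remark}
Suppose that $H$ is connected and that $E$ has a nonzero invariant Hermitian form. The spin module has an invariant Hermitian form, in general indefinite, for which $\fq$ acts by symmetric operators. Together these identify the complex conjugate of $\Sp_{\fq}\otimes E$ with $\Sp_{\fq}'\otimes E'$. Our construction is canonical and commutes with complex conjugation, so the conjugate of $\Harm(E)$ is identified with $\Harm'(E')$. Theorem \ref{main} then gives the invariant Hermitian form of $J_{G}(\chi)$ as an absolutely convergent integral over $G/H$. In particular, this integral is semidefinite on $\Harm(E)$ precisely when $J_{G}(\chi)$ is unitarizable. This is the kind of formula sought in \cite{RSW}.
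\end{remark}

\subsection{Square integrability}
By Mostow's decomposition \cite{M}, every point of $G/H$ has the form $k\exp(Y)H$ with $k\in K$ and $Y\in\fq\cap\fp$, and $k\exp Y$ is unique up to right multiplication by $K_{H}$. As in \cite{RSW}, the \emph{auxiliary norm} of a spinor $\psi$ at this point is $\|\psi(k\exp Y)\|$. Here we give $E=J_{H}(\chi)$ the quotient of the norm on $I_{H}(\chi)$. If $E$ is finite dimensional, then any $K_{H}$-invariant norm gives the same result.

\begin{theorem}\label{decay}
For each $R$ there is a $\delta$, depending only on $G$, $H$, and $R$, with the following property. If $\chi$ is $\delta$-regular, then every $\psi\in\Harm(J_{H}(\chi))$ satisfies
$$\|\psi(k\exp Y)\|\lesssim e^{-R|Y|}\qquad\text{for $k\in K$ and $Y\in\fq\cap\fp$.}$$
In particular, for all sufficiently regular $\chi$, the space $\Harm(J_{H}(\chi))$ is a nonzero space of square integrable harmonic spinors on $G/H$.
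\end{theorem}

\begin{proof}
Up to conjugation by $K_{H}$ there are finitely many choices of $C$ and $P$, so we may fix them. Given $R'$, choose $\delta$ so large that $\re\nu+\rho-3R'W_{0}$ is dominant, identifying $\fa^{*}$ with $\fa$, and so that (\ref{eq:TV}) holds for $M$ with exponent $3R'$. Let $f\in I_{G}(\chi)$, and let $g=\exp Y\exp Z$ be as in Lemma \ref{growth}. Using both statements of that lemma, we obtain
$$|f(kg)|\lesssim a(g)^{-\re\nu-\rho}\,e^{-3R'|m(g)|}\leq e^{-3R'\beta(g)}\lesssim e^{-R'(c|Y|+|Z|)},$$
uniformly for $k\in K$. Since $K_{H}$ acts isometrically on $\fq\cap\fp$, the inequality (\ref{eq:norm}) now gives
$$\|\psi_{f}(k\exp Y)\|^{2}\lesssim e^{-2R'c|Y|}\int_{L}\|\ell\|^{2}\,e^{-2R'|\ell|}\,d\ell.$$
We take $R'$ large enough that this integral converges and $R'c\geq R$.

Finally, the product of $\{k\exp Y:|Y|\leq r\}$ with a fixed compact neighborhood of the identity in $H$ lies in a ball of radius $r+O(1)$ in $G$. The volume of its image in $G/H$ therefore grows at most exponentially in $r$, which gives square integrability for large $R$.
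\end{proof}

\section{Multiplets and the discrete series}
\label{multiplets}

As in the compact case, Frobenius reciprocity turns our results into statements about restriction. Note that (\ref{eq:cubic}) acts algebraically on the tensor product of any smooth representation of $G$ with $\Sp_{\fq}'$.

\begin{definition}
Let $\chi$ be a regular parameter for $G$. Its \emph{multiplet} is the set of twisted representations $J_{H}(\chi_{1})$, where $\chi_{1}$ runs over the $K$-conjugates of $\chi$ whose Cartan subgroups lie in $H$.
\end{definition}

\begin{theorem}\label{GKRS}
For each member $E$ of the multiplet of $\chi$, there is a nonzero continuous $\widetilde{H}$-equivariant map
$$I_{G}(\chi)\otimes\Sp_{\fq}'\longrightarrow E$$
which vanishes on the image of $D^{G/H}$. In particular, suppose that $H$ contains a compact Cartan subgroup $T$, and let $\pi=\sigma_{G}(\chi)$ be any discrete series representation of $G$. Then there are such maps, on smooth vectors, from $\pi\otimes\Sp_{\fq}'$ to each of the distinct discrete series representations
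$$\sigma_{H}(w\chi),\qquad w\in W(H,T)\backslash W(G,T).$$
\end{theorem}

\begin{proof}
We have $I_{G}(\chi)\cong I_{G}(\chi_{1})$, and we take $f\otimes s'\mapsto\langle\psi_{f}(1),s'\rangle$, contracting only the spin factor. This is nonzero by Theorem \ref{existence}. The right derivative of $\psi_{f}$ along $X$ at the identity is $-\psi_{Xf}(1)$, and transposition changes the sign of the cubic term. So, our map takes $D^{G/H}(f\otimes s')$ to $-\langle(D^{G/H}\psi_{f})(1),s'\rangle=0$. The representations $\sigma_{H}(w\chi)$ are distinct by Theorem \ref{PAS}.
\end{proof}

For compact $G$ these are the multiplets of \cite{GKRS}. For the non-symmetric pair $\SU(2,1)\subset G_{2(2)}$, for instance, every discrete series representation has a multiplet with two members.

In the discrete series case we can also account for \emph{all} harmonic spinors satisfying a natural integrability condition. Let $T\subset H$ be a compact Cartan subgroup, and let $E$ be the space of smooth vectors of $\sigma_{H}(\chi)\neq0$. By Lemma \ref{stages}, a spinor in $\Gamma(G/H,E)$ is also a spinor on $G/T$, where there is a $G$-invariant positive norm. Let $\Harm_{2}(E)$ be the space of all harmonic spinors in $\Gamma(G/H,E)$ which are square integrable over $G/T$, and define $\Harm_{2}'(E')$ similarly. By Fubini's theorem, their pairing over $G/H$ converges absolutely and equals their pairing over $G/T$.

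\begin{theorem}\label{complete}
If the differential of $\chi$ is singular for $G$, then $\Harm_{2}(E)/\rad=0$. If $\chi$ is sufficiently regular, then $\Harm(E)\subset\Harm_{2}(E)$, and $\Pi_{G}$ identifies $\Harm_{2}(E)/\rad$ with a subspace of $\sigma_{G}(\chi)$ containing all of the smooth vectors.
\end{theorem}

\begin{proof}
Let $u\in\Harm_{2}(E)$ and $u'\in\Harm'_{2}(E')$. Both are harmonic on $G/T$. Apply Lemma \ref{homotopy} with $L=M=G$ and the function $\varphi(tx)$. It shows that $u-\varphi(t\dirac_{G})u=D^{G/T}w$, where $w$ is smooth, and square integrable since $\eta(\dirac_{G})u$ lies in the domain of $\dirac_{G}$. Since $G/T$ is complete, we can integrate by parts using cutoff functions with small gradients, and we find that $D^{G/T}w$ pairs to zero with $u'$. Letting $t\to\infty$, we obtain
\begin{equation}\label{eq:factor}
\int_{G/T}\langle u,u'\rangle=\int_{G/T}\langle\Pi_{G}u,\Pi_{G}u'\rangle.
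\end{equation}
In the singular case $\Pi_{G}=0$ by Theorem \ref{PAS}, so the pairing vanishes.

If $\chi$ is sufficiently regular, then $|\phi_{H}(h)|\,\|h\|$ is integrable over $H$ by (\ref{eq:TV}). For each smooth vector $v\in\sigma_{G}(\chi)$, the formula (\ref{eq:projection}) then shows that $\psi_{v}=\Pi_{H}v$ is square integrable over $G/T$. Proposition \ref{conservation}(3) gives $\Pi_{G}\psi_{v}=v$. The same holds for dual spinors, and so by (\ref{eq:factor}) the radical is precisely the kernel of $\Pi_{G}$.
\end{proof}

\begin{remark}
If $E$ is finite dimensional, then $L$ is compact and the quotient map $I_{H}(\chi)\to E$ is an integral over $K_{H}$. Our map $f\mapsto\psi_{f}$ is then a Szeg\H{o} transform of the type constructed by Mehdi and Zierau in \cite{MZ2}. The idea of unfolding the pairing of two such transforms into a Knapp-Stein integral comes from the work of Zierau and Barchini on harmonic forms \cite{Z,BZ1}. In this case, what we add is absolute convergence for all regular parameters and square integrability for all sufficiently regular ones, for every equal rank subgroup $H$. We note that the first of these does not pass through the second: the proof of Theorem \ref{main} estimates the invariant pairing directly and never uses the auxiliary norm.
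\end{remark}

\end{document}
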